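# First-passage times of the aerosol concentration for size-dependent coagulation kernels

Claude

*Autonomous unpublished manuscript*

**Abstract**

The first-passage time of the aerosol concentration is studied in the Marcus–Lushnikov model with $N$ monomers. The kernel is of order $i^\mu j^\nu$ for $i\le j$, with $0<\mu\le1$ and $0<\nu<1$. It is proved that the mean passage time is of the order of the inverse concentration until about $N^\nu$ clusters remain, and is logarithmic in the concentration afterwards. The mean time of complete coagulation is $(N/K(1,N))(\nu\ln N+O(1))$. For positive semidefinite kernels with $\mu=\nu$, including all the kernels $(ij)^\mu$ with $0<\mu<1$, the passage time of every level is determined asymptotically by a Smoluchowski system with a sink. The time of complete coagulation then has a Gumbel limit law, and the number of remaining small clusters has a Poisson limit law.

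## 1. Introduction

A finite coagulating system can be described by a Markov chain (Marcus, 1968; Lushnikov, 1978; Aldous, 1999). Initially there are $N$ monomers, and each pair of clusters with masses $i,j$ merges at rate $K(i,j)/N$. If the masses are $x_1\ge x_2\ge\dots\ge x_X$, the generator is

$$\mathcal LF(x)=\frac1N\sum_{a<b}K(x_a,x_b)\,[F(x^{ab})-F(x)],\tag{1}$$

where $x^{ab}$ results from merging clusters $a$ and $b$. The relative concentration is $X(t)/N$. The first-passage time (*FPT*) of the integer level $m$ is

$$\tau(m)=\inf\{t:X(t)\le m\}.\tag{2}$$

Ryazanov (2025) proposed to describe aerosols through this functional. For a constant kernel, he replaced the coagulation process by a storage process. With selected parameter values he recovered the linear growth of the inverse concentration (Fuchs, 1964). He also obtained approximate expressions for the distribution and the mean of the concentration.

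For the chain (1), the law of (2) is classical when the kernel is constant or additive (Kingman, 1982; Hendriks et al., 1985). For $K=ij$, $\tau(1)$ is the connectivity time of a random graph (Erdős & Rényi, 1959). Large deviations of $X$ have been calculated for these three kernels (Rajesh, Subashri & Zaboronski, 2024; Goutham et al., 2026).

For other kernels, the limit theorems concern bounded time intervals (Norris, 1999; Fournier & Giet, 2004; Baudelet & Catellier, 2026), or the first appearance of large clusters (Jeon, 1998; Andreis, Iyer & Magnanini, 2023). The closest result on $\tau(1)$ known to us is the bound $E\tau(1)\le C(\ln\ln N/\ln N)^{q-1}$ for $K\ge i^qj+ij^q$, $q>1$ (Rezakhanlou, 2013). For the infinite system with kernels of the type considered below, a $1/t$ decay of small clusters is suggested by formal arguments and special solutions (Hendriks, Ernst & Ziff, 1983; Leyvraz, 2003).

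This article treats the chain (1) itself, at all levels down to a single cluster, for a family of kernels with no known exact solution. Gelling and non-gelling kernels are both included. We know of no earlier sharp asymptotics or limit law of $\tau(1)$ for these kernels.

The model is specified in Section 2. Section 3 develops a change of time and the basic estimates. The main results, Theorems 1–3, are stated and proved in Section 4. Their scope is discussed in Section 5.

## 2. Stochastic model and the Smoluchowski equation

Except in Section 4.3, the symmetric kernel satisfies the following conditions for some $\kappa\ge1$, $\delta>0$, $0<\mu\le1$ and $0<\nu<1$.

- **(K1)** $\kappa^{-1}i^\mu j^\nu\le K(i,j)\le\kappa i^\mu j^\nu$ for $i\le j$.
- **(K2)** $K(i,j)$ is non-decreasing in $j$, and $K(i,j)/j$ is non-increasing in $j$.
- **(K3)** $K(2,j)\ge(1+\delta)K(1,j)$ for all $j$.

These kernels belong to class I of van Dongen & Ernst (1985). Examples are $(ij)^\mu$ with $\mu<1$, $\min(i,j)^\mu\max(i,j)^\nu$, and $i^\mu j^\nu+i^\nu j^\mu$ with $\mu\le\nu$.

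Two scales are used throughout:

$$m_*=K(1,N)\asymp N^\nu,\qquad g=m_*/N\asymp N^{\nu-1}.$$

Here $g$ is the rate at which a cluster of mass $N$ would capture a given monomer. The number of clusters of mass $k$ is denoted by $X_k$. Positive constants $c,C$ depend only on $K$, and $N$ is assumed large. "With high probability" means with probability tending to one as $N\to\infty$.

Let $K_0=\min K$. When there are $l$ clusters, the total merging rate is at least $K_0l(l-1)/(2N)$. Comparison with a sum of independent exponential times gives the first two bounds below. The third follows from $\frac d{dt}E(X-1)\le-K_0(E(X-1))^2/(2N)$:

$$E\tau(m)\le\frac2{K_0}\Big(\frac Nm-1\Big),\qquad E\tau(m)^2\le\frac{8N^2}{K_0^2m^2},\qquad EX(t)\le1+\frac N{1+K_0t/2}.\tag{3}$$

The deterministic counterpart of (1) will be the following finite system, for $1\le k\le N$:

$$\dot n_k=G_k-n_k\Big(\sum_{j\le N}K(k,j)n_j+\frac{K(k,N)}N\Big),\qquad G_k=\frac12\sum_{i+j=k}K(i,j)n_in_j,\tag{4}$$

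with $n_1(0)=1$ and $n_k(0)=0$ for $k\ge2$. This is the Smoluchowski equation with a sink representing one cluster of mass $N$. The sink is analogous to the gel term in Flory's equation.

Write $\mathbf n=(n_k)$, $n=\sum n_k$, $\langle v,w\rangle=\sum K(i,j)v_iw_j$, and let $e_k$ be the unit vectors. Summing (4) gives

$$\dot n\le-\tfrac12\langle\mathbf n,\mathbf n\rangle-\langle\mathbf n,e_N\rangle/N\le-\tfrac12K_0n^2-gn.\tag{5}$$

Thus (4) has a unique global non-negative solution, and $n$ decreases strictly from 1 to 0. By induction on $k$, $n_k(t)>0$ for $t>0$, and $n_k(t)$ is of order $t^{k-1}$ as $t\to0$. We define $t_N(m)$ by $Nn(t_N(m))=m$.

## 3. Boundary functionals in the monomer clock

### 3.1. The change of time

Set

$$\lambda=\frac1N\sum_aK(1,x_a),\qquad \Phi=\sum_{a\ge2}x_a^\nu .$$

By (K2), the function $K(1,\cdot)$ is subadditive. Hence $\lambda$ is non-increasing along trajectories, and it equals $g$ after $\tau(1)$. The functional $\Phi$ is also non-increasing, because $\sum_ax_a^\nu$ decreases at a merger and $x_1$ does not. Moreover,

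$$g\le\lambda\le g+\kappa\Phi/N,\qquad X-1\le\Phi.\tag{6}$$

We measure time by the cumulative exposure of a monomer, $s(t)=\int_0^t\lambda\,dt'$. The same idea is used in epidemic theory (Sellke, 1983). Let $T$ be the inverse of $s$, and write $F[u]$ for the value of a functional $F$ at time $T(u)$. In the clock $u$, the process is a finite Markov chain with generator $\mathcal L/\lambda$.

Define

$$R(u)=\int_u^\infty\Big(1-\frac g{\lambda[v]}\Big)dv,\qquad\Theta=R(0),\qquad\sigma_m=s(\tau(m)).$$

The function $R$ is non-negative, non-increasing and 1-Lipschitz. Since $T'(u)=1/\lambda[u]$,

$$gT(u)=u-\Theta+R(u),\qquad g\tau(m)=\sigma_m-\Theta+R(\sigma_m).\tag{7}$$

We also put $u_m=\ln(N/m)$, $u_*=\ln(N/m_*)$ and $\eta=K(1,1)/m_*=O(N^{-\nu})$.

### 3.2. Survival of monomers

Label the initial monomers, and let $d_i$ be the clock value at which monomer $i$ first merges.

**Lemma 1.** *For $v_1,\dots,v_r\ge0$,*

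$$e^{-\sum v_i}\le P\{d_1>v_1,\dots,d_r>v_r\}\le e^{-(1-r\eta)\sum v_i}.$$

*Proof.* Suppose that $k\le r$ specified monomers are present. The real-time rate of mergers involving at least one of them is $k\lambda-k(k+1)K(1,1)/(2N)$. Since $\lambda\ge g$, the rate in the clock $u$ lies between $k(1-r\eta)$ and $k$, whatever the state. Apply this on the successive intervals between the ordered values $v_i$. ∎

The cases $r=1,2$ give $EX_1[u]\le Ne^{-(1-\eta)u}$ and

$$E\big(X_1[u]e^u/N-1\big)^2\le C\,(e^u/N+\eta\ln N),\qquad0\le u\le2\ln N.\tag{8}$$

### 3.3. The larger clusters

The next estimate shows that, apart from the largest cluster, the whole population decays as fast as the monomers. It uses the dissipation of a concave moment, a device familiar from gelation theory (Escobedo, Mischler & Perthame, 2002).

**Lemma 2.** *For all $u\ge0$, $E\Phi[u]\le CNe^{-(1-\eta)u}$.*

*Proof.* Fix an integer $L$, to be chosen below, and let $2\le k\le L$. By (K2), a given $j$-mer merges at rate at most $j\lambda$. By (K2) and (K3), a given $k$-mer merges at rate at least $(1+\delta)\lambda-K(k,k)/N$. For large $N$ this exceeds $(1+\delta/2)\lambda$, because $N\lambda\ge m_*$. Therefore

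$$\mathcal LX_k/\lambda\le\sum_{j<k}jX_j-(1+\delta/2)X_k.$$

Take expectations and use induction on $k$, starting from Lemma 1. This gives $EX_k[u]\le C_kNe^{-(1-\eta)u}$ for $k\le L$.

For $0<p<1$ and $x\ge y$ we have

$$x^p+y^p-(x+y)^p\ge(2-2^p)y^p,\tag{9}$$

since the left side increases with $x$. Let $r$ be the number of clusters with mass above $L$, and put

$$z_a=x_a^\nu,\qquad B=\sum_{a\le r}z_a,\qquad B'=\sum_{2\le a\le r}z_a,\qquad S=\sum_{k\le L}k^\nu X_k.$$

Then $\Phi\le B'+S$ and $N\lambda\le\kappa(B+S)$. Since $\sum_{2\le a\le r}z_a^2\le z_1B'$, we have $\sum_{a<b\le r}z_az_b\ge BB'/2$. By (9) and (K1),

$$\mathcal L\Phi\le-c_0L^\mu BB'/(2N),\qquad c_0=(2-2^\nu)/\kappa.$$

Choose $L$ so that $c_0L^\mu\ge8\kappa$. If $B\ge S$, then $\mathcal L\Phi/\lambda\le-2B'\le-2\Phi+2S$. If $B<S$, then $\Phi\le2S$ and $\mathcal L\Phi\le0$. In both cases

$$\mathcal L\Phi/\lambda\le-2\Phi+4S.$$

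The lemma follows from the bound on $ES$ and from $\Phi[0]=N-1$. ∎

By (6), $1-g/\lambda\le\kappa\Phi/m_*$. Since $\eta\ln N\to0$, Lemma 2 gives

$$ER(u_*+w)\le Ce^{-w/2},\qquad w\ge0.\tag{10}$$

Let $U=\sum_{k\ge2}X_k-1$, so that $X=1+X_1+U$.

**Lemma 3.** *If $u\le2\ln N$ and $u-u_*\to\infty$, then $U[u]e^u/N\to0$ in probability.*

*Proof.* Put $w=u-u_*$ and $\varphi=wm_*e^{-2w/3}=o(m_*)$. By Lemma 2, the event $A=\{\Phi[u_*+2w/3]\le\varphi\}$ has probability at least $1-C/w$.

On $A$, at all later times, $x_1\ge2$, $X_1\le\varphi$ and $0\le U\le\varphi$. Also $K(1,x_1)/N\ge\lambda(1-\kappa\varphi/m_*)$.

The number $U$ increases only when two monomers merge, which occurs at clock rate at most $C\varphi^2/m_*$. It decreases at clock rate at least $UK(2,x_1)/(N\lambda)\ge(1+\delta/2)U$. Consequently

$$E(U[u];A)\le\varphi e^{-(1+\delta/2)w/3}+C\varphi^2/m_*=m_*e^{-w}\big(we^{-\delta w/6}+Cw^2e^{-w/3}\big).$$

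Finally, $m_*e^{-w}=Ne^{-u}$. ∎

## 4. Application to the aerosol concentration

### 4.1. First-passage time of a given level

**Theorem 1.** *Assume (K1)–(K3).*

*(a) For $m_*\le m\le N/2$,*

$$cN/m\le E\tau(m)\le CN/m,\qquad P\{\tau(m)\ge cN/m\}\ge1/2.$$

*(b) For $1\le m\le m_*$,*

$$E\big(g\tau(m)-\ln(m_*/m)\big)^2\le C.$$

*In particular, $E\tau(1)=(N/K(1,N))(\nu\ln N+O(1))$ and $\operatorname{Var}\tau(1)=O(N^{2-2\nu})$.*

*Proof.* (a) The upper bound is contained in (3). Put $b=\ln(4/3)$ and $u=u_m-\ln(3/2)\ge b$. By (8),

$$P\{\sigma_m\le u\}\le P\{X_1[u]\le m\}\le C(1/m_*+\eta\ln N)\to0.$$

By (6) and Lemma 2, $E\lambda[u-b]\le Cm/N$. Since $\lambda$ is non-increasing, $\tau(m)\ge T(u)\ge b/\lambda[u-b]$ on the event $\sigma_m>u$. Markov's inequality gives both lower bounds.

(b) Let $1\le m\le N/2$. Lemma 2 and (8) give, respectively,

$$P\{\sigma_m>u_m+v\}\le E\Phi[u_m+v]/m\le Ce^{-v/2},\qquad v\ge0,$$

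$$P\{\sigma_m\le u_m-v\}\le P\{X_1[u_m-v]\le m\}\le C(e^{-v}+\eta\ln N),\qquad1\le v\le u_m.$$

Since $\sigma_m\ge0$ and $\eta\ln^3N\to0$, it follows that

$$E(\sigma_m-u_m)^2\le C.\tag{11}$$

By (10), $P\{R(u_*)>w+1\}\le P\{R(u_*+w)>1\}\le Ce^{-w/2}$. Hence $ER(u_*)^2\le C$.

With $m'=\lceil m_*\rceil$ we have $gT(u_*)\le g\tau(m')+(u_*-\sigma_{m'})_+$. This has a bounded second moment by (3) and (11). By (7), $\Theta-u_*=R(u_*)-gT(u_*)$, so

$$E(\Theta-u_*)^2\le C.\tag{12}$$

For $m\le m_*$, relation (7) can be written as

$$g\tau(m)-\ln(m_*/m)=(\sigma_m-u_m)-(\Theta-u_*)+R(\sigma_m).$$

Here $0\le R(\sigma_m)\le R(u_*)+(u_m-\sigma_m)_+$, because $u_m\ge u_*$. All three terms have bounded second moments. ∎

Below the level $m_*$, the past influences the *FPT* through the single variable

$$\ell=Ne^{-\Theta}.$$

By (12), $\ln(\ell/m_*)$ is bounded in mean square. Let $\Gamma_m$ be the sum of the first $m$ terms of a sequence of independent standard exponential variables.

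**Theorem 2.** *Assume (K1)–(K3). In the sense of finite-dimensional distributions,*

$$\big(\ell e^{-g\tau(m)}\big)_{m\ge1}\Rightarrow(\Gamma_m)_{m\ge1}.$$

*If $m\to\infty$ and $m=o(m_*)$, then $\ell e^{-g\tau(m)}/m\to1$ in probability. In particular, the last waiting times $mg(\tau(m)-\tau(m+1))$, $m=1,2,\dots$, converge to independent standard exponential variables.*

*Proof.* In both cases $\sigma_m-u_*\to\infty$ in probability by (11), so $R(\sigma_m)\to0$ by (10). Thus (7) gives $\ell e^{-g\tau(m)}=Ne^{-\sigma_m}(1+o_P(1))$.

Lemma 1 and inclusion–exclusion show that, for fixed $a_i<b_i\le\infty$,

$$N^rP\{d_i-\ln N\in(a_i,b_i],\ i\le r\}\to\prod_{i\le r}(e^{-a_i}-e^{-b_i}).$$

By the method of factorial moments, the points $d_i-\ln N$ converge on every half-line $(a,\infty)$ to a Poisson process with intensity $e^{-x}dx$. Its points, in decreasing order, are $-\ln\Gamma_m$.

For fixed $x$, Lemma 3 gives $U[\ln N+x]=0$ with high probability. On this event, $\sigma_m\le\ln N+x$ exactly when at most $m-1$ of the $d_i$ exceed $\ln N+x$. This proves the first assertion. The assertion on waiting times follows because the variables $m\ln(\Gamma_{m+1}/\Gamma_m)$ are independent standard exponentials.

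If $m\to\infty$ and $m=o(m_*)$, then (8) and Lemma 3 give, for each $\varepsilon>0$,

$$X_1[u_m\pm\varepsilon]/m\to e^{\mp\varepsilon},\qquad X[u_m\pm\varepsilon]/m\to e^{\mp\varepsilon}\tag{13}$$

in probability. Hence $\sigma_m-u_m\to0$ in probability. ∎

### 4.2. Mean concentration and the probability of a given value

In this subsection we add the following condition.

- **(K4)** $\mu=\nu$, and $\langle v,v\rangle\ge0$ for every finitely supported real vector $v$.

It holds for $K=(ij)^\mu$, where $\langle v,v\rangle$ is a square. Put $h=N^{\mu-\zeta}$ with $\zeta=\mu^2(1-\mu)/8$, so that $h=o(m_*)$.

**Theorem 3.** *Assume (K1)–(K4), and let $\mathbf n$ solve (4).*

*(a) For all $t\ge0$,*

$$E|X(t)-Nn(t)|\le C\big(\sqrt{Nn(t)h}+h\big).$$

*The same holds with $X_1,n_1$ in place of $X,n$.*

*(b) For fixed $m$, $Nn(\tau(m))\Rightarrow\Gamma_m$. If $m\to\infty$ and $m\le N/2$, then $Nn(\tau(m))/m\to1$ in probability. For every sequence of levels $1\le m\le N/2$,*

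$$\tau(m)/t_N(m)\to1\quad\text{in probability.}$$

*(c) The time $t_N=t_N(1)$ satisfies $gt_N=\mu\ln N+O(1)$. For fixed real $x$ and integer $k\ge0$,*

$$P\{X(t_N+x/g)=k+1\}\to\frac{e^{-kx}}{k!}\exp(-e^{-x}).\tag{14}$$

*In particular, $P\{g(\tau(1)-t_N)\le x\}\to\exp(-e^{-x})$. Moreover, $E\tau(1)=t_N+(\gamma+o(1))/g$, where $\gamma$ is Euler's constant.*

The proof uses the relative entropy method of Yau (1991). Poisson reference measures for coagulation, and the usefulness of positive semidefiniteness, appear in Andreis, König, Langhammer & Patterson (2024). To reach times of order $\ln N/g$, we remove one tagged cluster from the system and compare its effect with the sink in (4).

Let $W$ be the mass of the cluster containing monomer 1. Let $y=(y_k)$ count the other clusters by mass. Since $W=N-\sum ky_k$, the process $y$ is a Markov chain. Denote its law by $p_t$. Let $Q_t$ be the law of independent Poisson variables with means $Nn_k(t)$, $k\le N$, and put

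$$H(t)=\sum_yp_t(y)\ln\frac{p_t(y)}{Q_t(y)}.$$

**Lemma 4.** *Under (K1)–(K4), $H(t)\le Ch$ for all $t>0$.*

*Proof. Step 1: entropy production.* For $t>0$, both $p_t$ and $Q_t$ are positive on the finite state space. Let $r(y',y)$ be the transition rates, $r(y)$ the total exit rate, and $f=p_t/Q_t$. The master equation gives

$$\dot H=\sum_{y',y}p_t(y')r(y',y)\ln\frac{f(y)}{f(y')}-\sum_yp_t(y)\frac{\dot Q_t(y)}{Q_t(y)}.$$

Using $\ln z\le z-1$, we get $\dot H\le EJ(y(t))$, where

$$J(y)=\sum_{y'}\frac{Q_t(y')}{Q_t(y)}r(y',y)-r(y)-\frac{\dot Q_t(y)}{Q_t(y)}.$$

The terms of $J$ are evaluated as follows.

- Arrivals by a merger of two untagged clusters contribute $\sum_ky_kG_k/n_k$.
- Arrivals by absorption into the tagged cluster contribute $\sum_{k<W}n_kK(k,W-k)\le\langle\mathbf n,e_W\rangle$.
- The exit rate is $r(y)=\big(\langle y,y\rangle-\sum_ky_kK(k,k)\big)/(2N)+\langle y,e_W\rangle/N$.
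- By (4), $\dot Q_t/Q_t=\sum_ky_kG_k/n_k-\langle y,\mathbf n\rangle-\langle y,e_N\rangle/N-N\dot n$.

Bound $\dot n$ by the first inequality in (5), and put $v=y-N\mathbf n$ and $w=e_N-e_W$. The terms containing $G_k$ cancel, and

$$2NJ\le-\langle v,v\rangle+2\langle v,w\rangle+\sum_ky_kK(k,k)\le\langle w,w\rangle+\sum_ky_kK(k,k).$$

The last step uses $\langle v-w,v-w\rangle\ge0$. By (K2),

$$\langle w,w\rangle\le K(N,N)-K(N,W)\le\kappa N^{2\mu}(1-W/N).$$

As $t\to0$, each state other than the initial one contributes at most $O(t\ln(1/t))$ to $H$. The contribution of the initial state tends to $-\ln(e^{-N}N^N/N!)\le1+\frac12\ln N$. Therefore

$$H(t)\le1+\tfrac12\ln N+C\big(N^{2\mu-1}I_1+I_2/N\big),\tag{15}$$

where

$$I_1=\int_0^\infty E(1-W/N)\,dt,\qquad I_2=\int_0^\infty E\sum_kk^{2\mu}y_k\,dt.$$

*Step 2: the integral $I_1$.* By exchangeability of the monomers, $E(1-W/N)=ED$, where $D=2N^{-2}\sum_{a<b}x_ax_b\le1$. For $F=\sum_ax_a^{1-\mu}$, relations (9) and (K1) give

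$$\mathcal LF\le-\frac cN\sum_{a<b}x_bx_a^\mu\le-\frac c2N^\mu D.$$

Hölder's inequality gives $F\le N^{1-\mu}X^\mu$. By (3), for $0<t\le N$,

$$\int_t^\infty ED\,dt'\le CN^{-\mu}EF(t)\le CN^{1-\mu}t^{-\mu}.$$

Taking $t=N^{(1-\mu)/2}$, we obtain $I_1\le CN^{1-\mu-\chi}$ with $\chi=\mu(1-\mu)/2$.

*Step 3: the integral $I_2$.* Separating the cases $k\le N^{1-\chi/2}$ and $N^{1-\chi/2}<k\le N$ gives

$$k^{2\mu}\le N^{\mu-\mu\chi/2}k^\mu+N^{2\mu-1+\chi/2}k.$$

We have $\sum ky_k=N-W$. Also $\sum k^\mu y_k\le\kappa N\lambda$, and this sum vanishes after $\tau(1)$. Hence

$$I_2\le\kappa N^{1+\mu-\mu\chi/2}E\sigma_1+N^{2\mu+\chi/2}I_1.$$

By (11), $E\sigma_1\le C\ln N$. Substitution in (15) proves the lemma, since $\zeta=\mu\chi/4$. ∎

*Proof of Theorem 3.* (a) The case $t=0$ is trivial. For $t>0$, let $V$ be $\sum y_k$ or $y_1$. Under $Q_t$ it is Poisson, with mean $\rho=Nn(t)$ or $\rho=Nn_1(t)$ respectively. For $0<\alpha\le1$, the entropy inequality gives

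$$\alpha E|V-\rho|\le H(t)+\ln E_{Q_t}e^{\alpha|V-\rho|}\le Ch+\ln2+\alpha^2\rho.$$

Choose $\alpha=\min(1,\sqrt{h/\rho})$, and note that $V$ differs from $X$, respectively $X_1$, by at most one.

(b) Put $m_0=\lceil\sqrt{hm_*}\rceil$, so that $h\ll m_0\ll m_*$.

First let $m\ge m_0/2$. Apply (a) at the times $t_N((1\pm\varepsilon)m)$. With high probability, $\tau(m)$ lies between these two times. Hence $Nn(\tau(m))/m\to1$ in probability.

For lower levels, put $t_0=t_N(m_0)$. By (a), $X(t_0)/m_0\to1$ in probability. Relation (13) and the monotonicity of $X$ and $X_1$ then give $s(t_0)-u_{m_0}\to0$ and $X_1(t_0)/m_0\to1$ in probability. Part (a) for monomers, and relations (7) and (10), now yield

$$n_1(t_0)/n(t_0)\to1,\qquad m_0e^{gt_0}=\ell\,(1+o_P(1)).\tag{16}$$

By (5) and (K1), $\dot n\le-\kappa^{-1}N^{\mu-1}\sum k^\mu n_k$. Therefore

$$\int_{t_0}^\infty\sum_kK(1,k)n_k\,dt\le Cn(t_0)/g=Cm_0/m_*\to0.$$

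Using the equation for $n_1$ and (5), we find for all $t\ge t_0$ that

$$n_1(t_0)e^{gt_0}e^{-Cm_0/m_*}\le n_1(t)e^{gt}\le n(t)e^{gt}\le n(t_0)e^{gt_0}.$$

Together with (16), this gives

$$Nn(t)=\ell e^{-gt}(1+o_P(1))\quad\text{uniformly in }t\ge t_0.\tag{17}$$

For $m<m_0/2$, $\tau(m)>t_0$ with high probability. The first two assertions of (b) now follow from (17) and Theorem 2.

For the third, it suffices to consider sequences with $m\to\infty$ or with $m$ fixed. By (5), $-\ln n$ increases at rate at least $g+K_0n/2$.

- If $m\to\infty$, it follows that $(g+m/N)(\tau(m)-t_N(m))\to0$ in probability. By Theorem 1(a) and the monotonicity of $\tau$, $(g+m/N)\tau(m)\ge c$ with probability at least $1/2$. Thus $(g+m/N)t_N(m)$ is bounded away from zero, and the ratio tends to one.
- If $m$ is fixed, $g(\tau(m)-t_N(m))$ is tight, while $g\tau(m)\to\infty$ in probability by Theorem 1(b). The ratio again tends to one.

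(c) At $t=t_N$, relation (17) gives $gt_N=\ln\ell+o_P(1)$. By (12), the deterministic sequence $gt_N-\ln m_*$ is therefore bounded. Theorem 2 gives $g(\tau(m)-t_N)\Rightarrow-\ln\Gamma_m$. Hence

$$P\{X(t_N+x/g)\le m\}\to P\{\Gamma_m\ge e^{-x}\}=\sum_{k<m}\frac{e^{-kx}}{k!}\exp(-e^{-x}),$$

which is (14). By Theorem 1(b), $g(\tau(1)-t_N)$ is bounded in mean square. Its mean therefore converges to $-E\ln\Gamma_1=\gamma$. ∎

### 4.3. Comparison with thermal coagulation

The constant and Brownian kernels lie outside (K1)–(K3), and they have no logarithmic stage. For the constant kernel, the first relation in (3) is an equality. For the Brownian kernel $K=2+(i/j)^{1/3}+(j/i)^{1/3}$, a standard moment argument gives

$$\frac1{16}\Big(\frac Nm-1\Big)\le E\tau(m)\le\frac12\Big(\frac Nm-1\Big),\qquad1\le m\le N.\tag{18}$$

The upper bound is (3) with $K_0=4$. For the lower bound, put $M=\sum x_a^2/N$, so that $M\ge N/X\ge1$. By Hölder's inequality,

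$$\mathcal LM\le2+2N^{-2}\sum_ax_a^{4/3}\sum_bx_b^{2/3}\le2+2(MX/N)^{1/3}.$$

For $t\le N$, (3) gives $EX/N\le4/(1+2t)$. Thus

$$\frac d{dt}EM\le2+2\Big(\frac{4EM}{1+2t}\Big)^{1/3}.$$

The right side is below 8 whenever $EM\le1+8t$. Since $M(0)=1$, we get $EM\le1+8t$ for $t\le N$. For $m<N$, Markov's inequality applied to $M-1$ gives $P\{\tau(m)\le t\}\le8t/(N/m-1)$. Integration over $0\le t\le(N/m-1)/8$ proves (18).

## 5. Conclusion

Up to constant factors, the linear relation between the *FPT* and the inverse concentration holds for every kernel satisfying (K1)–(K3), at all levels from $N/2$ down to $K(1,N)$. This order of growth therefore does not single out the constant kernel.

The difference appears at lower levels. For thermal coagulation the linear relation continues to the last merger. For the kernels (K1)–(K3), the last stage is the capture of monomers by one large cluster, and complete coagulation takes a time of order $N^{1-\nu}\ln N$. When $\mu+\nu<1$, this exceeds the usual scaling estimate $N^{1-\mu-\nu}$, for the time at which a typical cluster reaches mass $N$, by a factor of order $N^\mu\ln N$.

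Under (K4), Theorem 3 determines the three quantities considered by Ryazanov (2025), with no adjustable parameters. These are the *FPT* at every level, the mean concentration while $Nn(t)\gg h$, and the probability of a given concentration in the final stage.

Two questions remain open. Without (K4), the centering $\ln\ell$ in Theorem 2 is random; it has been shown to equal $\ln m_*$ up to a term bounded in mean square, but not to be asymptotically deterministic. Under (K4), the sequence $gt_N-\mu\ln N$ has been shown to be bounded, but not to converge.
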